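\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dS}{\mathfrak{d}^{(S)}_{\epsilon}}
\newcommand{\dT}{\mathfrak{d}^{(\Sigma)}_{\epsilon}}

\begin{document}

\title{Decay of Complex-time Correlation Functionals in Matching Distances, Uniformly in the Particle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the determinantal bounds of \cite{ABP,HY} for quasi-free fermions in $\Z^d$. Under one-particle dynamical localization, complex-time correlations of $N$ particles are almost surely bounded by a product over the pairs of an optimal matching. Each factor decays with the length of its pair and no factor exceeds one, so that nothing is lost as $N$ grows. For uniformly bounded Hamiltonians, ergodic ones in particular, the disorder average decays exponentially in the symmetrized configuration distance, with constants independent of $N$. Without uniform boundedness and for $d\geq2$, the optimal prefactor is of order $N$. For Pfaffians it is of order $N$ even in the uniformly bounded case.
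\end{abstract}

\section{Introduction}

A localization estimate for fermions at positive density must remain informative when the number $N$ of particles is much larger than the distances under consideration. For quasi-free fermions in one dimension, Sims and Warzel \cite{SW} obtained estimates of this kind: many-point correlations at real times decay in the symmetrized configuration distance, uniformly in $N$. Aza, Bru and de Siqueira Pedra \cite{ABP} proved an $N$-independent bound in every dimension and at complex times, but for the Hausdorff distance. As discussed in \cite{AW}, that distance does not detect the transfer of a particle between two remote regions that are both occupied. It is asked in \cite{ABP} whether the symmetrized distance can take its place.

The best results we know in this direction are due to Han and Yang \cite{HY}. In any dimension, they bound averaged determinants of contractions in terms of the symmetrized distance, with a prefactor that grows with $N$. They also prove deterministic and almost sure bounds in terms of the \emph{sum} of all displacements, with a prefactor at least exponential in $N$. Two questions remain. (a) Is there a bound that accounts for the displacements of all particles without such a prefactor? (b) Does the averaged bound of \cite{ABP} hold for the symmetrized distance, uniformly in $N$?

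Theorem \ref{thm main} and Corollary \ref{cor as} give a positive answer to (a), under the same hypothesis as in \cite{ABP}. The answer to (b) is positive for uniformly bounded Hamiltonians, at every rate below the one-particle rate (Theorem \ref{thm mean}), and negative in the full generality of \cite{ABP} (Theorem \ref{thm sharp}). The proofs use three estimates: a determinant bound that is stable under trace-norm perturbations (Section \ref{sec stable}), a bound on long products of creation and annihilation operators (Section \ref{sec number}), and an inequality between singular values and optimal assignments (Section \ref{sec app}). Pfaffians are the subject of Theorem \ref{thm pf}.

\section{Determinantal Correlation Functionals and Optimal Matchings}

\subsection{Setting and Main Results\label{sec main}}

\noindent\underline{(i):} Fix $d\in\mathbb{N}$ and $\epsilon\in(0,1]$. Throughout this section, $\X=\{x_1,\dots,x_N\}$ and $\Y=\{y_1,\dots,y_N\}$ are subsets of $\Z^d$ with exactly $N\geq1$ elements, and $\mathcal{S}_N$ is the symmetric group. The symmetrized distance and the sum distance are
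\[
\dS(\X,\Y)\doteq\min_{\pi\in\mathcal{S}_N}\max_{k}|x_k-y_{\pi(k)}|^{\epsilon},\qquad
\dT(\X,\Y)\doteq\min_{\pi\in\mathcal{S}_N}\sum_{k=1}^N|x_k-y_{\pi(k)}|^{\epsilon}.
\]
Both dominate the Hausdorff distance of the metric $|x-y|^\epsilon$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, $s_j(M)$ for the singular values of a matrix $M$, and $t_+\doteq\max\{t,0\}$.\medskip

\noindent\underline{(ii):} Let $\mathrm{S}$ be a finite set of spins and $\{\mathfrak{e}_{x,\sigma}\}$ the canonical basis of $\mathfrak{h}\doteq\ell^2(\Z^d;\C^{\mathrm{S}})$. Let $\{H_\omega\}_{\omega\in\Omega}$ be a measurable family of bounded self-adjoint operators on $\mathfrak{h}$, indexed by a probability space with expectation $\E$. Fix $\beta>0$ and a Borel set $I\subset\R$ with characteristic function $\chi_I$. With $\mathbb{S}_\beta\doteq\R-i[0,\beta]$, put
\[
K_\omega(x,y)\doteq\sup_{z\in\mathbb{S}_\beta}\max_{\sigma,\sigma'\in\mathrm{S}}
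\left|\left\langle\mathfrak{e}_{x,\sigma},\frac{\e^{izH_\omega}\chi_I(H_\omega)}{1+\e^{\beta H_\omega}}\mathfrak{e}_{y,\sigma'}\right\rangle\right|.
\]
This kernel is bounded by $1$. It is symmetric, as one sees by replacing $z$ with $-\bar z$. Our hypothesis is \cite[Condition 2.1]{ABP}:

\begin{condition}\label{cond}
There are $D,\mu>0$ such that, for all $x\in\Z^d$ and $R>0$,
\[
\sum_{y\in\Z^d:\,|x-y|^\epsilon\geq R}\E\left[K_\omega(x,y)\right]\leq D\,\e^{-\mu R}.
\]
\end{condition}

\noindent\underline{(iii):} Take a bounded self-adjoint $H$, vectors $\varphi_1,\dots,\varphi_{2N}\in\mathfrak{h}$ of norm at most one, and $z_1,\dots,z_{2N}\in\mathbb{S}_\beta$. The associated \emph{correlation matrix} $G$ is the $N\times N$ matrix with entries
\begin{equation}\label{def G}
G_{kl}\doteq
\begin{cases}
\left\langle\varphi_{N+l},\dfrac{\e^{i(z_k-z_{N+l})H}}{1+\e^{\beta H}}\varphi_k\right\rangle&\text{if }\mathrm{Im}\,z_k\leq\mathrm{Im}\,z_{N+l},\\[3mm]
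-\left\langle\varphi_{N+l},\dfrac{\e^{(\beta+i(z_k-z_{N+l}))H}}{1+\e^{\beta H}}\varphi_k\right\rangle&\text{otherwise.}
\end{cases}
\end{equation}
Its determinant is the time-ordered $2N$-point function of the quasi-free KMS state of $H$; see \cite[Section 2]{ABP}. In general $G$ is not a contraction.\medskip

\noindent\underline{(iv):} For $H=H_\omega$, $\varphi_k=\chi_I(H_\omega)\mathfrak{e}_{x_k,\sigma_k}$ and $\varphi_{N+l}=\chi_I(H_\omega)\mathfrak{e}_{y_l,\sigma_{N+l}}$, define
\[
\Delta_\omega(\X,\Y)\doteq\sup_{z_1,\dots,z_{2N}\in\mathbb{S}_\beta}\ \max_{\sigma_1,\dots,\sigma_{2N}\in\mathrm{S}}|\det G|.
\]
In the first case of (\ref{def G}) one has $z_k-z_{N+l}\in\mathbb{S}_\beta$, and in the second $z_k-z_{N+l}-i\beta\in\mathbb{S}_\beta$. Hence, for these vectors,
\begin{equation}\label{G K}
|G_{kl}|\leq K_\omega(x_k,y_l).
\end{equation}
Also $\Delta_\omega\leq1$, by \cite[Lemma 2.5]{ABP} or Lemma \ref{lem stable} below.\medskip

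We begin with two inequalities that involve neither disorder nor the geometry of the lattice.

\begin{theorem}\label{thm main}
Let $G$ be any correlation matrix.

\noindent\emph{(a)} Suppose that $|G_{kl}|\leq T_{kl}\,b_{kl}$ for all $k,l$, where $b_{kl}>0$ and $T$ is a matrix with nonnegative entries and $\|T\|\leq\delta<1/8$. Then
\[
|\det G|\leq\max_{\pi\in\mathcal{S}_N}\prod_{k=1}^N\min\{1,b_{k\pi(k)}\}^{1-64\delta^2}.
\]
\emph{(b)} If $A,B\subset\{1,\dots,N\}$ and $|A|+|B|>N$, then $|\det G|\leq\sum_{k\in A}\sum_{l\in B}|G_{kl}|$.
\end{theorem}

\begin{proof}
(a) Set $c_{kl}\doteq(-\ln b_{kl})_+$, so that $|G_{kl}|\leq T_{kl}\e^{-c_{kl}}$ whenever $c_{kl}>0$. Now combine Inequality (\ref{sing}) of Lemma \ref{lem stable} with Theorem \ref{thm assign}.

(b) Since $N-|A|<|B|$, there is a vector $v\neq0$ supported in $B$ with $(Gv)_k=0$ for all $k\notin A$. Square submatrices of $G$ are correlation matrices. So, by Lemma \ref{lem stable} with $E=0$, the entries of the adjugate $\mathrm{adj}(G)$ have modulus at most one. From $(\det G)v=\mathrm{adj}(G)Gv$ we get
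\[
|\det G|\max_l|v_l|\leq\sum_{k\in A}|(Gv)_k|\leq\max_l|v_l|\sum_{k\in A}\sum_{l\in B}|G_{kl}|.\qedhere
\]
\end{proof}

When $A$ or $B$ is a singleton, part (b) is \cite[Theorem 2.2]{ABP}. Part (a) leads to the following form of many-body localization.

\begin{corollary}\label{cor as}
Assume Condition \ref{cond} and let $0<\nu<\mu$. There are random variables $C_\omega(x)\geq1$, $x\in\Z^d$, whose expectations are bounded by a constant depending only on $d,\epsilon,D,\mu,\nu$, such that, almost surely, for all $N$, $\X$ and $\Y$,
\begin{equation}\label{product}
\Delta_\omega(\X,\Y)\leq\max_{\pi\in\mathcal{S}_N}\prod_{k=1}^N\min\left\{1,\,C_\omega(x_k)\,\e^{-\nu|x_k-y_{\pi(k)}|^\epsilon}\right\}.
\end{equation}
\end{corollary}

\begin{proof}
Choose $\nu<\nu_1<\nu_2<\mu$ and define $\delta\in(0,1/8)$ by $1-64\delta^2=\nu/\nu_1$. Put
\[
Z\doteq\sum_{x\in\Z^d}\e^{-(\nu_2-\nu_1)|x|^\epsilon},\qquad
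C_\omega(x)\doteq\frac{Z}{\delta}\Big(1+\sum_{y\neq x}\e^{\nu_2|x-y|^\epsilon}K_\omega(x,y)\Big).
\]
Splitting the last sum into the shells $n\leq|x-y|^\epsilon<n+1$ gives
\[
\E[C_\omega(x)]\leq\frac{Z}{\delta}\Big(1+D\sum_{n\geq1}\e^{\nu_2(n+1)-\mu n}\Big)<\infty.
\]
Thus, almost surely, all $C_\omega(x)$ are finite. By (\ref{G K}), $|G_{kl}|\leq T_{kl}b_{kl}$ with
\[
T_{kl}\doteq\delta Z^{-1}\e^{-(\nu_2-\nu_1)|x_k-y_l|^\epsilon},\qquad b_{kl}\doteq C_\omega(x_k)\e^{-\nu_1|x_k-y_l|^\epsilon}.
\]
The row and column sums of $T$ are at most $\delta$, so $\|T\|\leq\delta$ by the Schur test. Apply Theorem \ref{thm main}(a) and use $C_\omega(x)^{\nu/\nu_1}\leq C_\omega(x)$.
\end{proof}

For a single Hamiltonian the estimates take a simpler form.

\begin{corollary}\label{cor fixed}
Assume that Condition \ref{cond} holds for a non-random $H$, and let $0<\nu<\mu$. There are $r\geq0$, depending only on $d,\epsilon,D,\mu,\nu$, and $c>0$, depending also on $\beta\|H\|$, such that, for all $N$ and $\X\neq\Y$,
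\begin{align}
\Delta(\X,\Y)&\leq2\e D\,\e^{-\mu\dS(\X,\Y)},\label{fixed1}\\
\Delta(\X,\Y)&\leq\exp\Big(-\nu\min_{\pi\in\mathcal{S}_N}\sum_{k=1}^N\big(|x_k-y_{\pi(k)}|^\epsilon-r\big)_+\Big),\label{fixed2}\\
\Delta(\X,\Y)&\leq\exp\Big(-c\big(N+\dT(\X,\Y)\big)\Big).\label{fixed3}
\end{align}
\end{corollary}

\begin{proof}
Let $R\doteq\dS(\X,\Y)$, and let $G^0$ be obtained from $G$ by setting to zero the entries with $|x_k-y_l|^\epsilon\geq R$. Every term of the Leibniz expansion of $\det G^0$ vanishes. The smallest singular value of $G$ is therefore at most $\|G-G^0\|$, which is at most $D\e^{-\mu R}$ by (\ref{G K}) and the Schur test. So (\ref{fixed1}) follows from (\ref{sing}).

Inequality (\ref{fixed2}) is (\ref{product}), with $\e^{\nu r}$ the uniform bound on the now deterministic $C(x)$. It implies $\Delta\leq\exp(\nu rN-\nu\dT)$. On the other hand, Lemma \ref{lem number} with $\X'=\X$, $h=\|H\|$ and $\Lambda=2(1+D)$ gives $\Delta\leq\e^{-c_1N}$ for some $c_1>0$. A geometric mean of these two bounds, with sufficiently small weight on the first, is (\ref{fixed3}).
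\end{proof}

We turn to disorder averages.

\begin{theorem}\label{thm mean}
Assume Condition \ref{cond}. For any $N$ and $\X\neq\Y$, the following holds with $R\doteq\dS(\X,\Y)$.

\noindent\emph{(a)} One has $\E[\Delta_\omega(\X,\Y)]\leq\lceil N/2\rceil\,D\,\e^{-\mu R}$.

\noindent\emph{(b)} If $\|H_\omega\chi_I(H_\omega)\|\leq h$ almost surely, for some constant $h$, then
\[
\E[\Delta_\omega(\X,\Y)]\leq\left(1+2D+C_0D\mu\,R^{1+2d/\epsilon}\right)\e^{-\mu R},\qquad
C_0\doteq(48\cdot3^d)^2\big(2\cosh(\beta h/2)\big)^4.
\]
\emph{(c)} If $d=1$, then $\E[\Delta_\omega(\X,\Y)]\leq D\sum_{n\in\mathbb{N}:\,n^\epsilon\geq R}\e^{-\mu n^\epsilon}$.
\end{theorem}

The additional hypothesis of (b) holds whenever $I$ is bounded. It also holds for every ergodic family of bounded Hamiltonians, such as the Anderson model with bounded potential, because $\|H_\omega\|$ is then almost surely constant.

\begin{proof}
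(a) No permutation satisfies $|x_k-y_{\pi(k)}|^\epsilon<R$ for all $k$. By Hall's marriage theorem \cite{Sch}, there are $A,B\subset\{1,\dots,N\}$ with $|A|+|B|=N+1$ and $|x_k-y_l|^\epsilon\geq R$ on $A\times B$. Theorem \ref{thm main}(b), (\ref{G K}) and the symmetry of $K_\omega$ give $\E[\Delta_\omega]\leq\min\{|A|,|B|\}D\e^{-\mu R}$, and this minimum is at most $\lceil N/2\rceil$.

(b) Note that $R\geq1$. Let $\X'$ be the random set of those $x\in\X$ for which $\sum_{y:|x-y|^\epsilon\geq R}K_\omega(x,y)\leq1$. By Markov's inequality, $\E[|\X\setminus\X'|]\leq ND\e^{-\mu R}$, so the event $|\X'|<N/2$ has probability at most $2D\e^{-\mu R}$. For $x\in\X'$,
\[
\sum_{y}K_\omega(x,y)\leq1+(2R^{1/\epsilon}+1)^d\leq2\cdot3^dR^{d/\epsilon}.
\]
When $|\X'|\geq N/2$ we use Lemma \ref{lem number} with $\Lambda=4\cdot3^dR^{d/\epsilon}$, and otherwise $\Delta_\omega\leq1$. This yields
\[
\E[\Delta_\omega(\X,\Y)]\leq2D\e^{-\mu R}+\exp\left(-C_0^{-1}NR^{-2d/\epsilon}\right).
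\]
The claim follows if $N\geq C_0\mu R^{1+2d/\epsilon}$. For smaller $N$ it follows from (a).

(c) Label both configurations increasingly and choose $j$ maximizing $L\doteq|y_j-x_j|$. Then $L^\epsilon\geq R$. Suppose $y_j>x_j$, the other case being symmetric. For $k\leq j\leq l$ one has $y_l-x_k\geq L+j-k$. Use Theorem \ref{thm main}(b) with $A=\{1,\dots,j\}$ and $B=\{j,\dots,N\}$, and apply Condition \ref{cond} to each row.
\end{proof}

Outside the situations (b) and (c), the prefactor in (a) is optimal up to a constant.

\begin{theorem}\label{thm sharp}
Let $d\geq2$, $\beta,\mu>0$, $\epsilon\in(0,1]$, $I=\R$ and $D=\e^\mu$.

\noindent\emph{(a)} For every odd $N\geq3$ and every integer $L\geq2$, there are a family satisfying Condition \ref{cond} and $N$-point sets $\X,\Y$ with $R\doteq\dS(\X,\Y)=L^\epsilon$ and
\[
\E[\Delta_\omega(\X,\Y)]\geq\e^{-1}\min\left\{1,\lceil N/2\rceil\e^{-\mu R}\right\}.
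\]
\emph{(b)} For every positive function $g$ tending to zero at infinity, there are a family satisfying Condition \ref{cond} and sets $\X_n,\Y_n$ with $R_n\doteq\dS(\X_n,\Y_n)\to\infty$ and $\E[\Delta_\omega(\X_n,\Y_n)]\geq n\,g(R_n)$.

\noindent Both lower bounds already hold at fixed real times, without the supremum in $\Delta_\omega$.
\end{theorem}

\begin{proof}
(a) Write $N=2m-1$. Consider two rows of sites, $u_j\doteq(j,0,\dots,0)$ and $v_j\doteq(j,L,0,\dots,0)$ for $1\leq j\leq N$, and let
\[
\X\doteq\{u_j:j\text{ odd}\}\cup\{v_j:j\text{ even}\},\qquad
\Y\doteq\{u_j:j\text{ even}\}\cup\{v_j:j\text{ odd}\}.
\]
For odd $j$, pair $u_j$ with $v_j$ and split the remaining sites of each row into pairs of neighbors. This matches $\X$ with $\Y$. The first row has $m$ points of $\X$ and $m-1$ points of $\Y$, so every matching contains a pair joining the two rows. Hence $\dS(\X,\Y)=L^\epsilon$.

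Let $F_j$ be the self-adjoint unitary that exchanges the two sites of each pair of the $j$th matching, and leaves the spin and all other sites unchanged. Put $\lambda\doteq1+\beta^{-1}\ln N$ and $q\doteq\min\{1/m,\e^{-\mu R}\}$. Let $H_\omega$ equal each of the $m$ operators $F_j-\lambda$ with probability $q$, and $0$ with the remaining probability.

Any function of $F_j$ is a linear combination of $1$ and $F_j$. So, for $y\neq x$, $K_\omega(x,y)$ vanishes unless $y$ is the partner of $x$. A given site belongs to the long pair for at most one $j$. The sum in Condition \ref{cond}, taken over $|x-y|^\epsilon\geq r$, is thus at most $1$ for $r\leq1$, at most $q$ for $1<r\leq R$, and zero for $r>R$. The condition therefore holds with $D=\e^\mu$.

Fix $t_0\in\R$ with $\e^{it_0}=i$. Take equal spins, $z_1=\dots=z_N=t_0$ and $z_{N+1}=\dots=z_{2N}=0$. Since $\X\cap\Y=\emptyset$, for $H_\omega=F_j-\lambda$ the matrix $G$ is a permutation matrix times a number of modulus
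\begin{equation}\label{dimer}
\frac12\left(\frac1{1+\e^{\beta(1-\lambda)}}+\frac1{1+\e^{\beta(-1-\lambda)}}\right).
\end{equation}
This is at least $(1+1/N)^{-1}$. So $|\det G|\geq\e^{-1}$ with probability $mq$.

(b) Choose $L_n\to\infty$ with $n\,g(L_n^\epsilon)\leq2^{-n}\e^{-1}$, and odd $N_n\geq2\exp(\mu L_n^\epsilon)$. Select the $n$th family from (a) with probability $2^{-n}$, $n\geq1$. Condition \ref{cond} is preserved by such mixtures.
\end{proof}

Three comments place these results with respect to earlier work.

\begin{itemize}
\item For $\epsilon=1$, the bounds of \cite[Theorems 1.2 and 3.2]{HY} are
\[
C^N\exp\Big(-\frac{\mu}{2\sqrt d}\,\mathfrak{d}_1^{(\Sigma)}\Big)
\qquad\text{and}\qquad
C_\omega^N\prod_{k=1}^N(1+|x_k|)^{d+1}\exp\Big(-\frac{\mu}{4\sqrt d}\,\mathfrak{d}_1^{(\Sigma)}\Big),
\]
in the deterministic and almost sure cases respectively. For correlation matrices both follow, at any rate $\nu<\mu$, by discarding the minimum with $1$ in (\ref{product}), since $\sum_x(1+|x|)^{-d-1}C_\omega(x)$ is almost surely finite. The main gain lies in this minimum. The two displayed bounds say nothing unless the total displacement is at least of order $N$, whereas in (\ref{product}) particles that move little cost nothing. The sum-distance bounds of \cite{HY} use only the moduli of the entries and so also cover arbitrary matrices and permanents. Ours depends on cancellations.

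\item The averaged bound \cite[Theorem 1.1]{HY} assumes $\|G\|\leq1$. For exponential decay, its right-hand side is a multiple of $(\sum\e^{-2\mu|x-y|})^{1/2}$, summed over all $x\in\X$, $y\in\Y$ with $|x-y|\geq\mathfrak{d}_1^{(S)}(\X,\Y)$. It is not bounded uniformly in $N$.\footnote{We refer to the arXiv version. The last step of its proof requires second moments of the entries, and first moments give the corresponding $\ell^1$-sum instead. The example of Theorem \ref{thm sharp}(a), with $N$ of order $\e^{\mu L}$, shows that the $\ell^2$-form fails under a first-moment hypothesis alone.} The idea of isolating a large block of small entries comes from \cite{SW} for $d=1$, and from \cite[Section 4]{HY}, together with the use of a null vector, for general $d$. Theorems \ref{thm main}(b) and \ref{thm mean}(a),(c) adapt it to complex times. Theorems \ref{thm main}(a) and \ref{thm mean}(b) need different arguments.

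\item No bound $\E[\Delta_\omega]\leq C^N\exp(-c\,\dT)$ follows from Condition \ref{cond}, even if $\|H_\omega\|=1$. Indeed, let $L\geq1$ be a random integer which is at least $\ell$ with probability $\e^{\mu-\mu\ell^\epsilon}$, for all $\ell\in\mathbb{N}$. Let $H_\omega$ exchange the sites $2kL$ and $(2k+1)L$, $k\in\Z$, of the first axis. Condition \ref{cond} holds with $I=\R$ and $D=\e^\mu$. On that axis take $\X=\{2\ell,4\ell,\dots,2N\ell\}$ and $\Y=\X+\ell$. Then $\dT=N\ell^\epsilon$, while (\ref{dimer}) with $\lambda=0$ gives $\Delta_\omega\geq2^{-N}$ on the event $L=\ell$. Fix $\ell$ large and let $N\to\infty$. This is why Corollary \ref{cor as} is an almost sure statement.
\end{itemize}

We do not know whether the polynomial factor in Theorem \ref{thm mean}(b) can be removed.

\subsection{Stable Bounds on Determinants from the Three-line Theorem\label{sec stable}}

Let $0\leq\Gamma\leq1$ be an operator on a Hilbert space. We denote by $\rho_\Gamma$ the gauge-invariant quasi-free state on the CAR algebra of this space with $\rho_\Gamma(a(\phi)^*a(\psi))=\langle\psi,\Gamma\phi\rangle$. Given vectors $\phi_1,\dots,\phi_{2N}$ and a total order $\prec$ on $\{1,\dots,2N\}$, define the $N\times N$ matrix
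\[
M(\Gamma,\phi,\prec)_{kl}\doteq
\begin{cases}
\langle\phi_{N+l},\Gamma\phi_k\rangle&\text{if }k\prec N+l,\\
\langle\phi_{N+l},(\Gamma-1)\phi_k\rangle&\text{otherwise.}
\end{cases}
\]
Let $W$ be the product of $a(\phi_1)^*,\dots,a(\phi_N)^*,a(\phi_{N+1}),\dots,a(\phi_{2N})$, arranged from left to right according to $\prec$. Wick's rule (\cite[Lemma 3.1]{BP}, \cite[Lemma 2.4]{ABP}) and $\|a(\phi)\|=\|\phi\|$ give
\begin{equation}\label{wick}
|\det M(\Gamma,\phi,\prec)|=|\rho_\Gamma(W)|\leq\prod_{j=1}^{2N}\|\phi_j\|.
\end{equation}
The next lemma reduces complex times to real ones. It follows the analyticity argument of \cite[Lemma 2.5]{ABP}, but is carried out on the matrix itself, which allows for a perturbation.

\begin{lemma}\label{lem real}
Let $G$ be given by (\ref{def G}) and let $\Gamma\doteq(1+\e^{\beta H})^{-1}$. For every $N\times N$ matrix $E$,
\[
|\det(G+E)|\leq\sup\big|\det\big(M(\Gamma,\phi,\prec')+S_1ES_2\big)\big|.
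\]
The supremum runs over all total orders $\prec'$, all diagonal matrices $S_1,S_2$ with diagonal entries $\pm1$, and all vectors $\phi_j=\e^{it_jH}\varphi_j$ with $t\in\R^{2N}$.
\end{lemma}

\begin{proof}
Let $\prec$ order the indices by increasing $\mathrm{Im}\,z_j$, with ties resolved by the natural order. The first case of (\ref{def G}) is then the case $k\prec N+l$. Keeping this case distinction fixed, (\ref{def G}) defines an entire function $G(\xi)$ of the times $\xi\in\C^{2N}$, which is bounded when $\mathrm{Im}\,\xi$ stays bounded. Put
\[
F(\xi)\doteq\det(G(\xi)+E),\qquad m(s)\doteq\sup_{t\in\R^{2N}}|F(t+is)|,\quad s\in\R^{2N}.
\]
The three-line theorem, applied to $\zeta\mapsto F(t+is+\zeta(s'-s))$ on $0\leq\mathrm{Im}\,\zeta\leq1$, shows that $m\leq\max\{m(s),m(s')\}$ on the segment from $s$ to $s'$. Now $\mathrm{Im}\,z$ belongs to the simplex of all $s\in[-\beta,0]^{2N}$ that are nondecreasing along $\prec$. Hence $|F(z)|\leq m(s)$ for some vertex $s$ of this simplex.

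Such a vertex equals $-\beta$ on an initial segment $\mathcal{L}$ of the order and $0$ elsewhere. Let $\prec'$ be obtained by moving $\mathcal{L}$ to the end, and compare $G(t+is)$ with $M\doteq M(\Gamma,\phi,\prec')$, using $\e^{\beta H}\Gamma=1-\Gamma$. If both or neither of $k$ and $N+l$ lie in $\mathcal{L}$, the $(k,l)$ entries agree. If only $k$ does, then $G(t+is)_{kl}=\langle\phi_{N+l},(1-\Gamma)\phi_k\rangle=-M_{kl}$. If only $N+l$ does, then $G(t+is)_{kl}=-\langle\phi_{N+l},\Gamma\phi_k\rangle=-M_{kl}$. Thus $G(t+is)=S_1MS_2$, where the signs record membership in $\mathcal{L}$, and $|F(t+is)|=|\det(M+S_1ES_2)|$.
\end{proof}

A correlation matrix may have large singular values. The following lemma shows that they cannot compensate for the small ones.

\begin{lemma}\label{lem stable}
For every correlation matrix $G$ and every $N\times N$ matrix $E$,
\begin{equation}\label{stable}
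|\det(G+E)|\leq\e^{2\|E\|_1}.
\end{equation}
Consequently,
\begin{equation}\label{sing}
|\det G|\leq\prod_{j=1}^N\min\{1,2\e\,s_j(G)\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|S_1ES_2\|_1=\|E\|_1$, Lemma \ref{lem real} reduces (\ref{stable}) to the same bound for $M(\Gamma,\phi,\prec)+E$, where $\|\phi_j\|\leq1$. The singular value decomposition provides $u_k,v_l\in\C^N$ with
\[
E_{kl}=\langle v_l,u_k\rangle,\qquad\sum_k\|u_k\|^2=\sum_l\|v_l\|^2=\|E\|_1.
\]
In the spirit of the chronological Gram representations of \cite{PS}, we add $N$ filled and $N$ empty modes to the system:
\[
\tilde\Gamma\doteq\Gamma\oplus1\oplus0,\qquad
\tilde\phi_k\doteq\phi_k\oplus u_k\oplus u_k,\qquad
\tilde\phi_{N+l}\doteq\phi_{N+l}\oplus v_l\oplus(-v_l).
\]
If $k\prec N+l$, the filled modes contribute $\langle v_l,u_k\rangle$ to the $(k,l)$ entry and the empty ones contribute nothing. Otherwise the roles are exchanged. So $M(\tilde\Gamma,\tilde\phi,\prec)=M(\Gamma,\phi,\prec)+E$. By (\ref{wick}), the modulus of its determinant is at most
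\[
\prod_k(1+2\|u_k\|^2)^{1/2}\prod_l(1+2\|v_l\|^2)^{1/2}\leq\e^{2\|E\|_1}.
\]
This proves (\ref{stable}).

Next, let $J\doteq\{j:2\e\,s_j(G)<1\}$. Choose $E$, with the same singular vectors as $G$, so as to raise $s_j(G)$ to $1/2$ for $j\in J$ and leave the other singular values unchanged. Then $\|E\|_1\leq|J|/2$, and (\ref{stable}) gives $\prod_{j\notin J}s_j(G)\leq(2\e)^{|J|}$. Multiplying by $\prod_{j\in J}s_j(G)$ yields (\ref{sing}).
\end{proof}

Contractions obviously satisfy (\ref{sing}), so Theorem \ref{thm main}(a) holds for them as well. In particular it applies to the minors of $\e^{itH}$, which are the transition amplitudes between fermion configurations.

\subsection{Decay in the Particle Number from Thermal Fluctuations\label{sec number}}

After a creation or annihilation operator has acted, the occupation number of the corresponding mode no longer fluctuates. Suppressing the thermal fluctuations of many almost orthogonal modes has an exponentially small probability, even if other operators act in between:

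\begin{lemma}\label{lem fluct}
Let $0\leq\Gamma\leq1$. For $j=1,\dots,n$, let $\|\phi_j\|\leq1$ and $A_j\in\{a(\phi_j),a(\phi_j)^*\}$. Suppose that $J\subset\{1,\dots,n\}$, $\kappa\in(0,1]$ and $\Lambda\geq1$ satisfy
\[
\Big\|\sum_{j\in J}|\phi_j\rangle\langle\phi_j|\Big\|\leq\Lambda,\qquad
\langle\phi_j,\Gamma(1-\Gamma)\phi_j\rangle\geq\kappa\|\phi_j\|^2\quad\text{for }j\in J.
\]
Then
\[
|\rho_\Gamma(A_n\cdots A_1)|\leq\exp\left(-\frac{\kappa^2|J|^2}{18\,n\Lambda^2}\right).
\]
\end{lemma}

\begin{proof}
Put $W_0\doteq1$ and $W_j\doteq A_j\cdots A_1$. Since $|\rho_\Gamma(W_n)|^2\leq\rho_\Gamma(W_n^*W_n)$, we may assume that the latter is positive. We can then define states and numbers
\[
\rho_j\doteq\frac{\rho_\Gamma(W_j^*\,\cdot\,W_j)}{\rho_\Gamma(W_j^*W_j)},\qquad
p_j\doteq\rho_{j-1}(A_j^*A_j)\in\big(0,\|\phi_j\|^2\big].
\]
They satisfy $\rho_j=p_j^{-1}\rho_{j-1}(A_j^*\,\cdot\,A_j)$ and $\rho_\Gamma(W_n^*W_n)=p_1\cdots p_n$.

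We claim that $\rho_j=\rho_{\Gamma_j}$ for some $0\leq\Gamma_j\leq1$, and that $\Theta_j\doteq\Gamma_j(1-\Gamma_j)$ obeys
\begin{equation}\label{step}
\Theta_j\phi_j=0,\qquad\|\Theta_j-\Theta_{j-1}\|_1\leq2\sqrt{1-p_j},\qquad j=1,\dots,n.
\end{equation}
We argue by induction from $\Gamma_0=\Gamma$. Suppose first that $A_j=a(\phi_j)$. Set
\[
\psi\doteq\phi_j/\|\phi_j\|,\qquad p\doteq\langle\psi,\Gamma_{j-1}\psi\rangle\geq p_j,\qquad
u\doteq p^{-1/2}\Gamma_{j-1}\psi,\qquad w\doteq(1-\Gamma_{j-1})u.
\]
The state $\rho_j$ is gauge invariant. Its value on a normally ordered monomial of degree $2m$ with $m$ creation operators is $p^{-1}$ times an $(m+1)\times(m+1)$ determinant of matrix elements of $\Gamma_{j-1}$, with corner entry $p$. Taking the Schur complement of that entry shows that $\rho_j$ is quasi-free with $\Gamma_j=\Gamma_{j-1}-|u\rangle\langle u|$. In particular $\Gamma_j\psi=0$, and expanding $\Gamma_j-\Gamma_j^2$ gives
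\[
\Theta_j-\Theta_{j-1}=(1-\|u\|^2)|u\rangle\langle u|-|w\rangle\langle u|-|u\rangle\langle w|.
\]
From $p^2\leq\|\Gamma_{j-1}\psi\|^2\leq p$ and $0\leq\Theta_{j-1}\leq1/4$ we get $p\leq\|u\|^2\leq1$ and
\[
\|w\|^2=\frac{\|\Theta_{j-1}\psi\|^2}{p}\leq\frac{\langle\psi,\Theta_{j-1}\psi\rangle}{4p}\leq\frac{1-p}{4}.
\]
Hence $\|\Theta_j-\Theta_{j-1}\|_1\leq(1-p)+\sqrt{1-p}$, and (\ref{step}) follows. If $A_j=a(\phi_j)^*$, the same computation applies to anti-normally ordered monomials, with $1-\Gamma_{j-1}$ and $1-\Gamma_j$ in place of $\Gamma_{j-1}$ and $\Gamma_j$. This substitution leaves $\Theta_{j-1}$ and $\Theta_j$ unchanged, so the claim is proved.

Let $\Sigma\doteq\sum_{j=1}^n\sqrt{1-p_j}$. Since $1-\|\phi_j\|^2\leq1-p_j\leq\sqrt{1-p_j}$, we deduce from (\ref{step}) that
\begin{align*}
\kappa(|J|-\Sigma)&\leq\kappa\sum_{j\in J}\|\phi_j\|^2\leq\sum_{j\in J}\langle\phi_j,(\Theta_0-\Theta_j)\phi_j\rangle\\
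&=\sum_{k=1}^n\mathrm{tr}\Big[(\Theta_{k-1}-\Theta_k)\sum_{j\in J,\,j\geq k}|\phi_j\rangle\langle\phi_j|\Big]\leq2\Lambda\Sigma.
\end{align*}
Therefore $\Sigma\geq\kappa|J|/(3\Lambda)$. Finally, by the Cauchy--Schwarz inequality,
\[
|\rho_\Gamma(W_n)|^2\leq\prod_jp_j\leq\exp\Big(-\sum_j(1-p_j)\Big)\leq\e^{-\Sigma^2/n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem number}
Fix $\omega$ with $\|H_\omega\chi_I(H_\omega)\|\leq h$, and put $\kappa\doteq(2\cosh(\beta h/2))^{-2}$. Let $\X'\subset\X$ and $\Lambda\geq1$ be such that $2\sum_yK_\omega(x,y)\leq\Lambda$ for all $x\in\X'$. Then
\[
\Delta_\omega(\X,\Y)\leq\exp\left(-\frac{\kappa^2|\X'|^2}{36\,N\Lambda^2}\right).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem real} with $E=0$ and by (\ref{wick}), it suffices to bound $|\rho_\Gamma(W)|$ for $\Gamma=(1+\e^{\beta H_\omega})^{-1}$, $\phi_j=\e^{it_jH_\omega}\varphi_j$ and an arbitrary order of the $n=2N$ factors. We apply Lemma \ref{lem fluct}, with $J$ the set of positions of the factors $a(\phi_k)^*$ for which $x_k\in\X'$.

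The vectors $\phi_k$ lie in the range of $\chi_I(H_\omega)$, on which $\Gamma(1-\Gamma)=(2\cosh(\beta H_\omega/2))^{-2}\geq\kappa$. Moreover, the identity $\e^{itH_\omega}=\e^{itH_\omega}\Gamma+\e^{i(t-i\beta)H_\omega}\Gamma$ gives $|\langle\phi_k,\phi_{k'}\rangle|\leq2K_\omega(x_k,x_{k'})$. By the Schur test, the Gram matrix of the selected vectors has norm at most $\Lambda$. This norm equals that of $\sum_{k:x_k\in\X'}|\phi_k\rangle\langle\phi_k|$.
\end{proof}

\section{Pfaffian Correlation Functionals and Optimal Pairings}

Theorem \ref{thm mean}(a) has a counterpart for field operators. Theorem \ref{thm mean}(b) has none, which reflects the fact that field operators of unit vectors are unitary.\medskip

\noindent\underline{(i):} For a set $\mathcal{Z}=\{x_1,\dots,x_{2N}\}\subset\Z^d$ of $2N$ points, define the pairing length
\[
\mathfrak{p}_\epsilon(\mathcal{Z})\doteq\min_{\pi\in\mathcal{S}_{2N}}\max_{1\leq j\leq N}|x_{\pi(2j-1)}-x_{\pi(2j)}|^\epsilon.
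\]
It dominates the splitting width $\max_k\min_{l\neq k}|x_k-x_l|^\epsilon$ of \cite{ABP}. For $d=\epsilon=1$ it is the length used in \cite[Theorems 1.3 and 1.4]{SW}.\medskip

\noindent\underline{(ii):} Given $z_k\in\mathbb{S}_\beta$, $\sigma_k\in\mathrm{S}$ and $p_k\in\{0,1\}$, put
\[
\varphi_k\doteq i^{p_k}\chi_I(H_\omega)\mathfrak{e}_{x_k,\sigma_k},\qquad
\mathrm{B}_k\doteq a(\e^{iz_kH_\omega}\varphi_k)^*+a(\e^{i\bar z_kH_\omega}\varphi_k).
\]
Let $\Gamma=(1+\e^{\beta H_\omega})^{-1}$, and let $\mathcal{G}$ be the skew-symmetric matrix whose entry for $k<l$ is $\rho_\Gamma(\mathrm{B}_k\mathrm{B}_l)$ if $\mathrm{Im}\,z_k\leq\mathrm{Im}\,z_l$, and $-\rho_\Gamma(\mathrm{B}_l\mathrm{B}_k)$ otherwise. We denote by $\Pi_\omega(\mathcal{Z})$ the supremum of $|\mathrm{Pf}\,\mathcal{G}|$ over all $z_k$, $\sigma_k$ and $p_k$.

\begin{theorem}\label{thm pf}
Under Condition \ref{cond}, for every set $\mathcal{Z}$ of $2N$ points,
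\[
\E[\Pi_\omega(\mathcal{Z})]\leq4ND\,\e^{-\mu\mathfrak{p}_\epsilon(\mathcal{Z})}.
\]
Conversely, for all parameters as in Theorem \ref{thm sharp}(a), there are a family with $\|H_\omega\|\leq1$ satisfying Condition \ref{cond} and a set $\mathcal{Z}$ of $2N$ points such that $\mathfrak{p}_\epsilon(\mathcal{Z})=L^\epsilon$ and
\[
\E[\Pi_\omega(\mathcal{Z})]\geq\min\left\{1,\lceil N/2\rceil\e^{-\mu\mathfrak{p}_\epsilon(\mathcal{Z})}\right\}.
\]
\end{theorem}

\begin{proof}
\underline{Step 1:} By gauge invariance, each entry of $\mathcal{G}$ is a sum of two matrix elements of the kind appearing in (\ref{def G}), so $|\mathcal{G}_{kl}|\leq2K_\omega(x_k,x_l)$. By \cite[proof of Theorem 3.1, Step 3]{ABP}, the Pfaffian of any matrix of the form $\mathcal{G}$ has modulus at most one. This covers all principal submatrices of even order. Assume, as we may, that $\mathrm{Pf}\,\mathcal{G}\neq0$. The matrix $(\mathrm{Pf}\,\mathcal{G})\,\mathcal{G}^{-1}$ has zero diagonal, and its other entries are, up to signs, Pfaffians of principal submatrices of order $2N-2$. They are thus bounded by one.\medskip

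\noindent\underline{Step 2:} Write $\mathcal{G}=\mathcal{G}^0+\mathcal{G}^1$, where $\mathcal{G}^1$ collects the entries with $|x_k-x_l|^\epsilon\geq\mathfrak{p}_\epsilon(\mathcal{Z})$. Every pairing contains such an entry. Hence $\mathrm{Pf}\,\mathcal{G}^0=0$, and $\mathcal{G}^0v=0$ for some $v\neq0$. Then $v=\mathcal{G}^{-1}\mathcal{G}^1v$. Evaluating this identity at a component of $v$ of maximal modulus and using Step 1, we obtain
\[
|\mathrm{Pf}\,\mathcal{G}|\leq\sum_{k,l}|\mathcal{G}^1_{kl}|\leq2\sum_{k=1}^{2N}\ \sum_{y:\,|x_k-y|^\epsilon\geq\mathfrak{p}_\epsilon(\mathcal{Z})}K_\omega(x_k,y).
\]
The upper bound follows from Condition \ref{cond}.\medskip

\noindent\underline{Step 3:} Take the family in the proof of Theorem \ref{thm sharp}(a), now with $\lambda=0$, and $\mathcal{Z}\doteq\X\cup\Y$. Each row has an odd number of points, so $\mathfrak{p}_\epsilon(\mathcal{Z})=L^\epsilon$. Fix a spin $\sigma$, and choose $(z_k,p_k)=(t_0,0)$ on $\X$ and $(z_k,p_k)=(0,1)$ on $\Y$. All times being real, $\mathrm{Pf}\,\mathcal{G}=\rho_\Gamma(\mathrm{B}_1\cdots\mathrm{B}_{2N})$. If $H_\omega=F_j$, then $\e^{it_0H_\omega}=iF_j$. Each operator $a(i\mathfrak{e}_{y,\sigma})^*+a(i\mathfrak{e}_{y,\sigma})$, $y\in\Y$, therefore occurs exactly twice in the product. These operators anticommute and square to one, so $|\mathrm{Pf}\,\mathcal{G}|=1$. This happens with probability $mq$, which is the asserted lower bound.
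\end{proof}

In the example of Step 3 the splitting width equals one, so \cite[Theorem 3.1]{ABP} gives no decay in $L$. The Pfaffian estimate \cite[Theorem 1.3]{HY} is deterministic and involves the sum of the pair lengths, with a prefactor $C^N$; a disordered version is announced there. The lower bound of Theorem \ref{thm pf} shows that the uniformity in $N$ of \cite[Theorem 1.4]{SW} is special to one dimension.

\section{Appendix: Small Singular Values and Optimal Assignments\label{sec app}}

For real numbers $c_{kl}$, $1\leq k,l\leq N$, let
\[
\mathcal{W}\doteq\min_{\pi\in\mathcal{S}_N}\sum_{k=1}^Nc_{k\pi(k)}.
\]
Egerv\'ary's duality theorem \cite[Chapter 17]{Sch} states that there are real numbers $f_k,g_l$ with
\begin{equation}\label{dual}
f_k-g_l\leq c_{kl}\quad\text{for all }k,l,\qquad\sum_kf_k-\sum_lg_l=\mathcal{W}.
\end{equation}
Rescaling rows and columns by such dual variables is a classical tool in the asymptotic study of determinants and eigenvalues; see, e.g., \cite{ABG}. Here we use their level sets, which leads to constants independent of $N$. Note that the theorem makes no assumption on the entries with $c_{kl}=0$.

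\begin{theorem}\label{thm assign}
Let $c_{kl}\geq0$, and let $T$ be a matrix with nonnegative entries and $\|T\|\leq\delta<1/8$. Let $M$ be a complex $N\times N$ matrix with $|M_{kl}|\leq T_{kl}\e^{-c_{kl}}$ whenever $c_{kl}>0$. Then
\[
\prod_{j=1}^N\min\{1,2\e\,s_j(M)\}\leq\e^{-(1-64\delta^2)\mathcal{W}}.
\]
\end{theorem}

\begin{proof}
We may assume that $M$ is invertible. Put $\eta\doteq1/8$, $\theta\doteq1-\delta^2/\eta^2>0$ and $s_j\doteq s_j(M)$. Let $Q$ be the spectral projection of $M^*M$ for the interval $[0,\eta^2)$, and let $\mathcal{U}$ be its range. With $f,g$ as in (\ref{dual}) and $t\in\R$, let $P_t$ be the projection onto the coordinates $l$ with $g_l<t$, and let $w_t$ be the diagonal matrix with entries $\e^{-(t-g_l)_+}$. On $\mathcal{U}$ we consider the Hermitian forms
\[
q_t(u)\doteq\|Mu\|^2+\eta^2\|w_tu\|^2,\qquad r_t(u)\doteq\eta^2\|P_tw_tu\|^2.
\]
We shall estimate the rate at which $\det q_t$ decreases.\medskip

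\noindent\underline{Step 1:} Let $\mathcal{V}_t$ be the space of all $v\in\C^N$ such that $P_tv=v$ and $(Mv)_k=0$ whenever $f_k<t$. Counting equations and using (\ref{dual}), we find
\begin{equation}\label{count}
\dim\mathcal{V}_t\geq n(t)\doteq|\{l:g_l<t\}|-|\{k:f_k<t\}|,\qquad\int_\R n(t)\,\mathrm{d}t=\mathcal{W}.
\end{equation}
If $g_l<t\leq f_k$, then $c_{kl}\geq t-g_l>0$, so that $|M_{kl}|\leq T_{kl}(w_t)_{ll}$. For $v\in\mathcal{V}_t$ it follows that $|(Mv)_k|\leq\sum_lT_{kl}|(w_tv)_l|$ for every $k$, whence
\begin{equation}\label{small}
\|Mv\|\leq\delta\|w_tv\|,\qquad v\in\mathcal{V}_t.
\end{equation}

\noindent\underline{Step 2:} Take $v\in\mathcal{V}_t\setminus\{0\}$ and $u\doteq Qv$. By the definition of $Q$, the vectors $Mu$ and $M(v-u)$ are orthogonal, and $\|M(v-u)\|\geq\eta\|v-u\|$. In $\C^N\oplus\C^N$, let $\xi\doteq(Mu,\eta w_tu)$ and $\zeta\doteq(0,\eta w_tv)\neq0$. Since $\|w_t\|\leq1$, (\ref{small}) gives
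\[
\|\xi-\zeta\|^2\leq\|Mu\|^2+\eta^2\|v-u\|^2\leq\|Mv\|^2\leq(1-\theta)\|\zeta\|^2.
\]
In particular $\xi\neq0$, so $Q$ is injective on $\mathcal{V}_t$. The squared distance from $\zeta$ to the line $\C\xi$ is $\|\zeta\|^2-|\langle\xi,\zeta\rangle|^2/\|\xi\|^2$, and it is at most $\|\xi-\zeta\|^2$. Therefore
\[
|\langle\xi,\zeta\rangle|^2\geq\theta\|\xi\|^2\|\zeta\|^2=\theta\,q_t(u)\|\zeta\|^2.
\]
On the other hand, $P_tv=v$ implies $|\langle\xi,\zeta\rangle|^2\leq r_t(u)\|\zeta\|^2$. We conclude that
\begin{equation}\label{ratio}
r_t\geq\theta q_t\ \text{ on }Q\mathcal{V}_t,\qquad\dim Q\mathcal{V}_t\geq n(t).
\end{equation}

\noindent\underline{Step 3:} Identify $q_t$ and $r_t$ with operators on $\mathcal{U}$, and set $\Phi(t)\doteq\ln\det q_t$, with $\Phi=0$ if $\mathcal{U}=\{0\}$. As $q_t$ is positive definite, $\Phi$ is continuous and piecewise smooth. For $t\notin\{g_1,\dots,g_N\}$ one has $\partial_tq_t=-2r_t$, and so $-\Phi'(t)=2\,\mathrm{tr}(q_t^{-1}r_t)$. This trace is the sum of the values of $r_t$ on any $q_t$-orthonormal basis of $\mathcal{U}$. Choose one that contains a basis of $Q\mathcal{V}_t$. Since $r_t\geq0$, (\ref{ratio}) gives $-\Phi'(t)\geq2\theta\,n(t)$.

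Now $w_t=1$ for $t\leq\min_lg_l$, and $w_t\to0$ as $t\to\infty$. Integrating and using (\ref{count}), we arrive at
\[
2\theta\mathcal{W}\leq\Phi(-\infty)-\Phi(\infty)=\sum_{j:\,s_j<\eta}\ln\frac{s_j^2+\eta^2}{s_j^2}\leq\sum_{j:\,s_j<\eta}\ln\frac1{32\,s_j^2}.
\]
Because $2\e<\sqrt{32}$, it follows that
\[
\prod_{j=1}^N\min\{1,2\e\,s_j\}\leq\prod_{j:\,s_j<\eta}\sqrt{32}\,s_j\leq\e^{-\theta\mathcal{W}}.\qedhere
\]
\end{proof}

\end{document}
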